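\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mA}{\mathbb A}
\newcommand{\mB}{\mathbb B}
\newcommand{\mS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gf}{\Gamma^{\mathrm{finite}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
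\DeclareMathOperator{\im}{Im}

\title[Thin obstacle problems with $W^{1,2}$ coefficients]{The optimal Sobolev exponent for the rectifiability of the free boundary in thin obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the thin obstacle problem in $\R^{n+1}$ with zero obstacle and uniformly elliptic $W^{1,p}$ coefficients, we prove that the free boundary points with finite order of contact form an $(n-1)$-rectifiable set for every $p\ge2$, and that this fails for $p<2$. Andreucci, Focardi and Spadaro had treated the range $p>n+1$. The order of contact is that of a two-dimensional solution outside a set of dimension at most $\max\{n-2,n+1-p\}$. This bound is sharp, and the exceptional set is $(n-2)$-rectifiable if $p>3$. For $n\ge3$ the restriction to finite order is necessary: the free boundary can have positive $\cH^n$ measure for coefficients lying in $W^{1,p}$ for all finite $p$.
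\end{abstract}
\maketitle

\section{Introduction}

This paper determines how much Sobolev regularity the coefficients of a thin obstacle problem need for its free boundary to be rectifiable. Let $n\ge2$. Given $E\subset\R^{n+1}$, we write $E^+=E\cap\{x_{n+1}>0\}$ and $E'=E\cap\{x_{n+1}=0\}$. Open balls are denoted by $B_r(x)$, and $B_r=B_r(0)$. A set is \emph{$k$-rectifiable} if countably many $k$-dimensional $C^1$ submanifolds cover it up to an $\cH^k$-null set. For $k=0$ this means countable.

We call $u\in H^1(B_1^+)$ a \emph{solution} if $u\ge0$ on $B_1'$ and
\begin{equation}\label{e:vi}
\int_{B_1^+}\langle\mA\nabla u,\nabla(v-u)\rangle\,dx\ge0
\end{equation}
for all $v\in H^1(B_1^+)$ with $v=u$ on $(\de B_1)^+$ and $v\ge0$ on $B_1'$. Equivalently, $u$ minimizes $\int\langle\mA\nabla v,\nabla v\rangle$ among these competitors. We use two hypotheses, the first of which is always in force:
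\begin{itemize}
\item[(H1)] $\mA$ is measurable and symmetric, with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$;
\item[(H2)] $\mA\in W^{1,p}(B_1^+)$.
\end{itemize}
Solutions are continuous on $B_1^+\cup B_1'$. The \emph{free boundary} $\Gamma(u)$ is the boundary of $\{u=0\}\cap B_1'$ relative to $B_1'$. For $x\in B_1'$ set
\[
m_u(x,r):=\Big(\fint_{B_r^+(x)}u^2\Big)^{1/2},\qquad
\kappa_u(x):=\lim_{r\to0}\frac{\log m_u(x,r)}{\log r}.
\]
The limit, when it exists, is the \emph{order of contact}. Let $\Gamma^\infty(u)$ be the set of $x\in\Gamma(u)$ such that $m_u(x,r)=O(r^k)$ for all $k$, and let $\Gf(u):=\Gamma(u)\setminus\Gamma^\infty(u)$. Finally, put
\[
\cK:=\{2m-\tfrac12,\ 2m,\ 2m+1:\ m=1,2,\dots\},
\]
and let $\Sigma(u)$ be the set of $x\in\Gf(u)$ at which $\kappa_u(x)$ does not exist or does not belong to $\cK$.

\medskip
For $\mA=\Id$, the optimal regularity of solutions is due to Athanasopoulos and Caffarelli \cite{AC}, and the use of Almgren's frequency goes back to \cite{ACS}. Focardi and Spadaro \cite{FS} proved that $\Gamma(u)$ is rectifiable with locally finite measure, and that $\dim_{\cH}\Sigma(u)\le n-2$. The homogeneous solutions of Franceschini and Savin \cite{FrS} show that this dimension is attained. For variable coefficients, the regular part of the free boundary was analyzed in \cite{GPS} (Lipschitz case) and in \cite{KRS1,KRS2} ($p>n+1$). Regular and singular points were analyzed in \cite{JPS} (H\"older case).

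The closest result to ours is that of Andreucci, Focardi and Spadaro \cite[Theorem 1.1]{AFS}: \emph{if $p>n+1$, then $\Gf(u)$ is $(n-1)$-rectifiable and $\dim_{\cH}\Sigma(u)\le n-2$.} It is stated in terms of an intrinsic frequency, whose limit is $\kappa_u$ by \cite[Appendix A]{AFS}. They also prove that $\Gamma^\infty(u)=\emptyset$ if $p=\infty$, and they expect no structure for $\Gamma^\infty(u)$ otherwise.

In all these works the coefficients are H\"older continuous. We show that continuity is not needed, and that the critical exponent is $2$ in every dimension.

\begin{theorem}\label{t:main}
Let $u$ be a solution under (H1) and (H2) with $p\ge2$. Then $\Gf(u)$ is $(n-1)$-rectifiable. Moreover,
\[
\cH^{n-1}(\Sigma(u))=0,\qquad \dim_{\cH}\Sigma(u)\le\max\{n-2,\,n+1-p\},
\]
and $\Sigma(u)$ is $(n-2)$-rectifiable if $p>3$.
\end{theorem}

The theorem follows from a statement about measurable coefficients, which covers every stratum of the free boundary. Let $\mA_{x,r}$ be the mean of $\mA$ on $B_r^+(x)$, and set
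\begin{gather*}
\omega_{\mA}(x,r):=\Big(\fint_{B_r^+(x)}|\mA-\mA_{x,r}|^2\Big)^{1/2},\\
\cG:=\Big\{x\in B_1':\int_0^{1-|x|}\omega_{\mA}(x,r)^2\,\frac{dr}r<\infty\Big\}.
\end{gather*}
A \emph{blow-up} at $x$ is a locally uniform limit of $u_{x,r}:=u(x+r\,\cdot)/m_u(x,r)$ along a sequence $r\to0$. The \emph{spine} of a blow-up $w$ is $S(w):=\{e\in\R^n\times\{0\}:\de_ew\equiv0\}$. Let $\cS^k$ be the set of $x\in\Gf(u)\cap\cG$ at which every blow-up has $\dim S(w)\le k$.

\begin{theorem}\label{t:strata}
Let $u$ be a solution under (H1) alone. At every $x\in\Gf(u)\cap\cG$ the order $\kappa_u(x)$ exists, and blow-ups exist and are homogeneous of that degree. The set $\cS^k$ is $k$-rectifiable for $0\le k\le n-1$. Furthermore, $\cS^{n-1}=\Gf(u)\cap\cG$, and $\kappa_u\in\cK$ on $\cS^{n-1}\setminus\cS^{n-2}$.
\end{theorem}

The next result shows that the range of $p$ and the dimension bound in Theorem~\ref{t:main} are optimal, and that for $n\ge3$ one cannot replace $\Gf(u)$ by $\Gamma(u)$.

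\begin{theorem}\label{t:sharp}
Each of the following occurs for some $\mA$ satisfying (H1) and some solution $u$.
\begin{itemize}
\item[(a)] $\mA$ is continuous and satisfies (H2) for all $p<2$, $\kappa_u\equiv\frac32$ on $\Gamma(u)$, and $\Gamma(u)$ is not $(n-1)$-rectifiable.
\item[(b)] Given $p\in[2,3)$: $\mA$ satisfies (H2) and $\dim_{\cH}\Sigma(u)=n+1-p$.
\item[(c)] Given $n\ge3$ and a nonempty compact set $K\subset(-1,1)$: $\mA$ satisfies (H2) for all $p<\infty$, $\{u=0\}\cap B_1'=\{x\in B_1':x_1\in K\}$, and $\Gamma(u)=\Gamma^\infty(u)$.
\end{itemize}
\end{theorem}

If $K$ is nowhere dense and has positive measure, (c) gives $\cH^n(\Gamma(u))>0$. We do not settle whether (c) can occur for $n=2$.

\subsection{Main ideas and obstacles}
The argument of \cite{AFS} uses $H^2$ estimates and freezes the coefficients at a point. Neither is available here, since the means $\mA_{x,r}$ need not converge at points of $\cG$. We absorb their drift into a bi-Lipschitz change of variables. We then compare the solution with its homogeneous extension, as Weiss \cite{W} and Jeon and Petrosyan \cite{JP} do.

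The resulting error is quadratic, of the form $\int|(\mA-\mA_{x,r})\nabla u|^2$. As $\nabla u$ may be unbounded, it is not directly controlled by $\omega_{\mA}^2$, and at $p=2$ no loss in the exponent can be afforded. The key step is Lemma~\ref{l:key}, which shows that this error contracts from one scale to the next. The reason is that the degenerate contact points of a constant coefficient solution have zero capacity.

Rectifiability is obtained from a mean-flatness estimate, in the spirit of Naber and Valtorta \cite{NV} and of \cite{FS}. We work modulo multiples of $u$, so that frequencies at different points never have to be compared.

Example (c) uses the device of Pli\v s \cite{P}, Miller \cite{Mi} and Mandache \cite{Ma}, who switch between modes oscillating in different directions. We confine the switching to thin sets. This keeps the $W^{1,p}$ norm small and the solution positive on the thin space.

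\section{Preliminaries}

Solutions in other half-balls are defined as in \eqref{e:vi}. If $0\le\eta\le1$ is a cut-off function, then $u-\eta^2(u-k)^+$ is a competitor for $k\ge0$, and $u+\eta^2(u-k)^-$ is one for every $k$. The resulting Caccioppoli inequalities and De Giorgi's iteration give, for $x\in B_1'$ and $r\le1-|x|$,
\begin{equation}\label{e:dg}
\sup_{B_{r/2}^+(x)}(u^\pm)^2\le C\fint_{B_r^+(x)}(u^\pm)^2,\qquad
r^2\fint_{B_{r/2}^+(x)}|\nabla u|^2\le Cm_u(x,r)^2,
\end{equation}
with $C=C(n,\lambda,\Lambda)$. They also give the usual local H\"older estimate up to $B_1'$. Indeed, if the midpoint of the range of $u$ on a half-ball is nonnegative, both alternatives of De Giorgi's oscillation lemma are available. If it is negative, then $(u-k)^-$ vanishes on the flat part for all $k$ below the midpoint, and the oscillation decays as at a Dirichlet boundary.

\begin{lemma}\label{l:cpt}
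Let $u_i$ be solutions in $B_R^+$, bounded in $L^2$, for fields $\mA_i$ that satisfy (H1) uniformly and converge in $L^2$ to a constant matrix $\mA_\infty$. Then a subsequence converges, uniformly and in $H^1$ on every $B_r^+$ with $r<R$, to a solution $u_\infty$ for $\mA_\infty$.
\end{lemma}
\begin{proof}
The estimates above give locally uniform and weak $H^1$ convergence. Testing with $u_i+\eta(u_\infty-u_i)$ yields $\limsup_i\int\eta\langle\mA_i\nabla u_i,\nabla(u_i-u_\infty)\rangle\le0$. Since $\mA_i\nabla u_\infty\to\mA_\infty\nabla u_\infty$ locally in $L^2$, the convergence is strong. If $v$ is a competitor for $u_\infty$ in $B_r^+$, extend it by $u_\infty$, test with $u_i+\eta(v-u_i)$ where $\eta=1$ on $B_r$, and pass to the limit.
\end{proof}

The next lemma replaces the $C^1$ regularity of solutions. Its proof is the iteration used by De Silva and Savin \cite{DS} for the boundary Harnack principle.

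\begin{lemma}\label{l:contact}
There is $\eps_0=\eps_0(n,\lambda,\Lambda)>0$ such that every solution with $u\le\eps_0-x_{n+1}$ in $B_1^+$ vanishes on $B_{1/2}'$.
\end{lemma}
\begin{proof}
Fix $x\in B_{1/2}'$. For constants $\theta,\delta\in(0,\frac14)$, consider the property
\[
\mathcal P(r,t):\quad u\le\theta t\ \text{ in }B_r^+(x),\qquad u\le-t\ \text{ in }B_r^+(x)\cap\{y_{n+1}\ge\delta r\}.
\]
Assume it, and let $y\in B_{r/2}^+(x)$ with $\delta r/2\le y_{n+1}<\delta r$. The function $\theta t-u$ is a nonnegative solution of the equation, and it is at least $t$ at $y+\frac{\delta r}2e_{n+1}$. The interior Harnack inequality gives $\theta t-u(y)\ge2\theta t$, for a small $\theta$ independent of $\delta$. By \eqref{e:dg}, $u^+\le C\delta^{1/2}\theta t\le\theta^2t$ in $B_{r/2}^+(x)$ if $\delta$ is small. Thus $\mathcal P(r,t)$ implies $\mathcal P(r/2,\theta t)$. For $\eps_0=\theta\delta/4$ the hypothesis gives $\mathcal P(1/2,\delta/4)$. Iterating, $u(x)\le0$.
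\end{proof}

Solutions for $\mA=\Id$ will be called \emph{Signorini solutions}. We omit the base point when it is the origin, and we set
\[
D_v(r):=\int_{B_r^+}|\nabla v|^2,\qquad H_v(r):=\int_{(\de B_r)^+}v^2,\qquad I_v(r):=\frac{rD_v(r)}{H_v(r)}.
\]
We need four known facts about Signorini solutions $h\not\equiv0$.
\begin{itemize}
\item[(F1)] $h$ is locally $C^{1,1/2}$ up to the flat boundary, with norm controlled by $\|h\|_{L^2}$. There $\de_{n+1}h\le0$ and $h\,\de_{n+1}h=0$ \cite{AC}.
\item[(F2)] $H_h>0$, $\frac{d}{dr}\log(r^{-n}H_h)=2I_h/r$, and $I_h$ is nondecreasing. If $I_h\equiv\gamma$ on an interval, then $h$ is $\gamma$-homogeneous \cite{ACS}.
\item[(F3)] $\Gamma(h)$ has locally finite $\cH^{n-1}$ measure \cite[Theorem 1.1]{FS}.
\item[(F4)] For each integer $m\ge1$ there is $c_m>0$ such that $h$ cannot be homogeneous of a degree in $(2m,2m+c_m)$ \cite[Theorem 4]{CSV}. In fact $c_m=1$ works \cite{FrS}.
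\end{itemize}
By (F2), $r^{-n}H_h(r)$ is a log-convex function of $\log r$. Integrals of log-convex functions are log-convex, so $\log m_h(r)$ is convex in $\log r$.

\section{The frequency function}

We measure the failure of homogeneity around $x$ by
\[
X(x,r)^2:=\frac1{m_u(x,r)^2}\,\min_{c\in\R}\fint_{B_r^+(x)}\big((z-x)\cdot\nabla u(z)-c\,u(z)\big)^2dz.
\]
The aim of this section is the following result.

\begin{proposition}\label{p:point}
Let $x\in\Gf(u)\cap\cG$. Then:
\begin{itemize}
\item[(i)] $\limsup_{r\to0}m_u(x,2r)/m_u(x,r)<\infty$;
\item[(ii)] $X(x,r)\to0$ as $r\to0$, and $X(x,r)^2/r$ is integrable near $0$;
\item[(iii)] $\kappa_u(x)$ exists. Every sequence $u_{x,r_i}$ with $r_i\to0$ has a subsequence that converges, uniformly and in $H^1$ on each $B_R^+$, to a nonzero $\kappa_u(x)$-homogeneous solution for a constant matrix.
\end{itemize}
\end{proposition}

We translate $x$ to the origin and set $r_j:=2^{-j}$ and $\Omega_j:=B_{r_j}^+\setminus B_{r_{j+1}}$. In this section $j$ is large. Except in Lemma~\ref{l:key}, constants may depend on $u$, $\mA$ and the point, but not on the scale.

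\subsection{A change of variables}

\begin{lemma}\label{l:change}
There are a bi-Lipschitz map $\Psi$ of $\R^{n+1}$ onto itself that preserves the origin and the upper half-space, numbers $a_j\in[C^{-1},C]$, and a sequence $(\sigma_j)\in\ell^2$ with the following properties. The function $v:=u\circ\Psi$ is a solution near the origin for a symmetric, bounded, uniformly elliptic field $\mB$, and
\begin{gather}
\fint_{B_{r_j}^+}|\mB-a_j\Id|^2\le\sigma_j^2,\qquad |a_{j+1}-a_j|\le\sigma_j,\label{e:B}\\
|\Psi(y)\cdot\nabla u(\Psi(y))-y\cdot\nabla v(y)|\le\sigma_j|y||\nabla v(y)|\quad\text{for a.e. }y\in\Omega_j.\label{e:radial}
\end{gather}
\end{lemma}
\begin{proof}
Let $\omega_j:=\omega_{\mA}(0,r_j)$. Since $\omega_{\mA}(0,r)\le C\omega_{\mA}(0,r')$ for $r\le r'\le2r$, we have $(\omega_j)\in\ell^2$ and $\omega_{j+1}\le C\omega_j$. Also $|\mA_{0,r_{j+1}}-\mA_{0,r_j}|\le C\omega_j$.

Fix a large $j_0$. Let $M(r)$ be the piecewise affine function with $M(r_j)=\mA_{0,r_j}$ for $j\ge j_0$, constant for $r\ge r_{j_0}$. Write $M(r)=T(r)T(r)^t$ with $T(r)$ upper triangular with positive diagonal. Then $T(r)$ preserves the upper half-space and depends smoothly on $M(r)$, so $r|T'(r)|\le C\omega_j$ on $(r_{j+1},r_j)$. Define $\Psi(y):=T(|y|)y$. We have
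\begin{equation}\label{e:DPsi}
|D\Psi(y)-T(|y|)|+|T(|y|)-T(r_j)|\le C\omega_j\qquad\text{for }r_{j+1}<|y|<r_j.
\end{equation}
For $z\ne0$, the equation $\Psi(y)=z$ means that $y=T(r)^{-1}z$ with $|T(r)^{-1}z|/r=1$. If $j_0$ is large, this quotient decreases strictly from $\infty$ to $0$, so $\Psi$ is bijective. By \eqref{e:DPsi}, near each $y\neq0$ it is a small Lipschitz perturbation of a uniformly invertible linear map. Hence it is bi-Lipschitz.

The new field is $\mB=\det(D\Psi)\,D\Psi^{-1}(\mA\circ\Psi)D\Psi^{-t}$. Take $a_j:=\det T(r_j)$, and fix $k_0\ge0$ with $\Psi(B_{r_k})\subset B_{r_{k-k_0}}$ for all $k$. By \eqref{e:DPsi}, $\fint_{\Omega_k}|\mB-a_k\Id|^2\le C\omega_{k-k_0}^2$ and $|a_{k+1}-a_k|\le C\omega_k$. Summing over $k\ge j$ gives \eqref{e:B} with $\sigma_j:=C\sum_{k\ge j}2^{j-k}\omega_{k-k_0}$. This sequence is in $\ell^2$ by Young's inequality. Finally, \eqref{e:radial} follows from \eqref{e:DPsi} and the chain rule.
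\end{proof}

\subsection{Doubling}
The gap (F4) permits a standard three-ball argument; see \cite{JW} for a related statement about linear equations.

\begin{lemma}\label{l:doubling}
For small $r$ and $0<s\le r$,
\begin{gather}
0<m_v(2r)\le Cm_v(r),\qquad m_v(s)\le Cm_v(r),\label{e:doub}\\
C^{-1}\le\frac{H_v(r)}{r^nm_v(r)^2}\le C,\qquad 0<I_v(r)\le C.\label{e:HD}
\end{gather}
\end{lemma}
\begin{proof}
Since $\Psi$ is bi-Lipschitz, $v$ does not vanish to infinite order at $0$; in particular $m_v>0$. Choose $\gamma$ in one of the intervals of (F4), so large that $m_v(r)\ne O(r^\gamma)$. Then
\begin{equation}\label{e:three}
m_v(r_j)\le2^\gamma m_v(r_{j+1})
\end{equation}
for infinitely many $j$.

We claim that, for large $j$, \eqref{e:three} implies the same inequality for $j+1$. Otherwise, by \eqref{e:B} and Lemma~\ref{l:cpt}, a subsequence of $v(r_j\cdot)/m_v(r_{j+1})$ converges to a Signorini solution $h$ with $m_h(1)\le2^\gamma$, $m_h(\frac12)=1$ and $m_h(\frac14)\le2^{-\gamma}$. Convexity forces $m_h(r)=(2r)^\gamma$ on $(\frac14,1)$. So $H_h=cr^{n+2\gamma}$ and $I_h\equiv\gamma$ there, contradicting (F2) and (F4).

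Hence \eqref{e:three} holds for all large $j$, and with \eqref{e:dg} this gives \eqref{e:doub}. By Lemma~\ref{l:cpt}, every sequence $v(r\,\cdot)/m_v(r)$ with $r\to0$ now has a subsequence that converges to a nonzero Signorini solution in the half-space. This gives the bounds in \eqref{e:HD}. Finally $I_v>0$, because $v(0)=0$ and $m_v>0$.
\end{proof}

\subsection{Summability of the errors}

\begin{lemma}\label{l:key}
For all $\eps,M>0$ there is $C=C(n,\lambda,\Lambda,\eps,M)$ with the following property. If $w$ is a solution in $B_2^+$ for a field $\mB$ satisfying (H1), and $m_w(1)=1$, $m_w(2)\le M$, then
\[
\|(\mB-\Id)\nabla w\|_{L^2(B_{1/2}^+)}\le\eps\|(\mB-\Id)\nabla w\|_{L^2(B_1^+)}+C\|\mB-\Id\|_{L^2(B_2^+)}.
\]
\end{lemma}
\begin{proof}
Suppose that the inequality fails for $(w_i,\mB_i)$ with $C=i$, and let
\[
e_i:=\|(\mB_i-\Id)\nabla w_i\|_{L^2(B_1^+)}.
\]
The numbers $e_i$ are positive and bounded, and $\|\mB_i-\Id\|_{L^2(B_2^+)}\le e_i/i$. Along a subsequence, $w_i$ converges uniformly and in $H^1(B_1^+)$ to a Signorini solution $h\not\equiv0$. In particular $e_i\to0$.

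Let $h_i$ be the Signorini solution in $B_1^+$ that equals $w_i$ on $(\de B_1)^+$. Adding the two variational inequalities gives $\|\nabla(w_i-h_i)\|_{L^2(B_1^+)}\le e_i$. By (F1), $h_i\to h$ and $\nabla h_i$ is bounded, both uniformly on $B_r^+$ for each $r<1$. Set
\[
z_i:=\frac{w_i-h_i}{e_i},\qquad f_i:=\frac{(\mB_i-\Id)\nabla h_i}{e_i},
\]
so that $\mB_i\nabla w_i-\nabla h_i=e_i(\mB_i\nabla z_i+f_i)$. Then $f_i\to0$ in $L^2(B_r^+)$ for $r<1$. We may assume that $z_i\to z$ weakly in $H^1(B_1^+)$ and strongly in $L^2$, with $z=0$ on $(\de B_1)^+$.

\emph{We claim that $z=0$.} If a smooth function $\varphi$ is a two-sided variation for both $w_i$ and $h_i$, then $\int\langle\mB_i\nabla z_i+f_i,\nabla\varphi\rangle=0$. If this holds for all large $i$, then $\int\nabla z\cdot\nabla\varphi=0$. So $z$ is harmonic in $B_1^+$. Now let $x\in B_1'$.
\begin{itemize}
\item If $h(x)>0$, then $w_i$ and $h_i$ are positive in a fixed neighbourhood of $x$ for large $i$. So the even extension of $z$ is harmonic near $x$.
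\item If $\de_{n+1}h(x)=-c<0$, then $h(x+\rho y)/(c\rho)\le\eps_0/2-y_{n+1}$ on $B_1^+$ for a small fixed $\rho$. By Lemma~\ref{l:contact}, $w_i=h_i=0$ on $B'_{\rho/2}(x)$ for large $i$. So the odd extension of $z$ is harmonic near $x$.
\end{itemize}
Therefore the even extension of $|z|$, which lies in $H^1_0(B_1)$, is subharmonic outside the relatively closed set $Z:=\{x\in B_1':h(x)=\de_{n+1}h(x)=0\}$.

On the relative interior of the contact set of $h$, the function $\de_{n+1}h$ is analytic by odd reflection. It vanishes on no open subset there, because $h\not\equiv0$. Together with (F3), this shows that $Z$ has $\sigma$-finite $\cH^{n-1}$ measure. Thus $Z$ has zero capacity in $\R^{n+1}$ \cite[\S4.7.2]{EG}, and $|z|$ is an $H^1$ limit of nonnegative functions in $C_c^\infty(B_1\setminus Z)$. Using these as test functions gives $\int|\nabla|z||^2\le0$, which proves the claim.

Take a cut-off function $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. The competitors $w_i+\eta^2(h_i-w_i)$ and $h_i+\eta^2(w_i-h_i)$ give $\int\langle\mB_i\nabla z_i+f_i,\nabla(\eta^2z_i)\rangle\le0$. Hence
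\[
\int\eta^2|\nabla z_i|^2\le C\int\big(|\nabla\eta|^2z_i^2+\eta^2|f_i|^2\big)\to0.
\]
So $e_i^{-1}(\mB_i-\Id)\nabla w_i=(\mB_i-\Id)\nabla z_i+f_i\to0$ in $L^2(B_{1/2}^+)$. But the norm of this function exceeds $\eps$, a contradiction.
\end{proof}

We return to $v$ and $\mB$ from Lemma~\ref{l:change}, and define
\[
E_j^2:=\frac{r_j^2}{m_v(r_j)^2}\fint_{B_{r_j}^+}|(\mB/a_j-\Id)\nabla v|^2.
\]
Apply Lemma~\ref{l:key} to $v(r_j\cdot)/m_v(r_j)$ and $\mB(r_j\cdot)/a_j$. By \eqref{e:B} and Lemma~\ref{l:doubling},
\[
E_{j+1}\le C\eps E_j+C_\eps(\sigma_{j-1}+\sigma_j),
\]
with $C$ independent of $\eps$. Choosing $C\eps=\frac12$, we obtain
\begin{equation}\label{e:sumE}
\textstyle\sum_jE_j^2<\infty.
\end{equation}

\subsection{Almost monotonicity}

\begin{lemma}\label{l:mono}
For a.e. $r\in(r_{j+1},r_j)$,
\[
I_v'(r)\ge\frac1{rH_v(r)}\int_{(\de B_r)^+}\big(y\cdot\nabla v-I_v(r)v\big)^2-\frac{CE_j^2}r.
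\]
\end{lemma}
\begin{proof}
We drop the subscript $v$. For every competitor $w$ in $B_r^+$, the variational inequality gives
\[
\int_{B_r^+}|\nabla w|^2-D(r)\ge\int_{B_r^+}\Big(|\nabla(w-v)|^2-2\langle(\mB/a_j-\Id)\nabla v,\nabla(w-v)\rangle\Big)\ge-\mathfrak e,
\]
where $\mathfrak e:=\int_{B_r^+}|(\mB/a_j-\Id)\nabla v|^2\le CE_j^2H(r)/r$. For a.e. $r$ we may take $w(y)=(|y|/r)^\kappa v(ry/|y|)$ with $\kappa=I(r)$. Computing its energy and using $\kappa H=rD$, we find
\[
(n-1+2\kappa)(D-\mathfrak e)\le rD'-r\int_{(\de B_r)^+}(\de_\nu v)^2+\kappa D.
\]
The functions $D$ and $H$ are locally absolutely continuous, and $H'=nH/r+2\int_{(\de B_r)^+}v\,\de_\nu v$. Consequently
\begin{align*}
HI'&=(1-n)D+rD'-2\kappa\int_{(\de B_r)^+}v\,\de_\nu v\\
&\ge\frac1r\int_{(\de B_r)^+}(r\de_\nu v-\kappa v)^2-(n-1+2\kappa)\mathfrak e.
\end{align*}
Since $\kappa\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:point}]
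By \eqref{e:doub} and the bi-Lipschitz property of $\Psi$, the means $m_u(r)$ and $m_v(r)$ are comparable. This gives (i).

The function $I_v$ is bounded, and the negative part of $I_v'$ is integrable by Lemma~\ref{l:mono} and \eqref{e:sumE}. Hence $I_v$ has a limit $\kappa$ at $0$, and the numbers
\[
\tau_j:=\int_{r_{j+1}}^{r_j}|I_v'|\,dr+E_j^2+\sigma_j^2
\]
are summable. Put $g(y):=\Psi(y)\cdot\nabla u(\Psi(y))$. Lemmas~\ref{l:doubling} and \ref{l:mono}, together with \eqref{e:radial}, give
\[
\fint_{\Omega_k}\big(g-I_v(|y|)v\big)^2\le C\tau_k\,m_v(r_k)^2.
\]
For $k\ge j$ we have $m_v(r_k)\le Cm_v(r_j)$, and $|I_v(|y|)-I_v(r_j)|^2\le C\sum_{l=j}^k\tau_l$ on $\Omega_k$. Fix $c>0$ with $B_{cr}\subset\Psi(B_r)$ for all $r$. Summing over $k\ge j$ and changing variables, we get for $cr_{j+1}<r\le cr_j$
\begin{equation}\label{e:X}
\fint_{B_r^+}\big(z\cdot\nabla u-I_v(r_j)u\big)^2\le C\,m_u(r)^2\sum_{l\ge j}2^{j-l}\tau_l.
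\end{equation}
The last sum is summable in $j$, so (ii) holds.

Since $\omega_{\mA}(0,r)\to0$, a subsequence of $\mA(r_i\cdot)$ converges locally in $L^2$ to a constant matrix. So (i) and Lemma~\ref{l:cpt} provide a limit $w$ with $m_w(1)=1$. By \eqref{e:X}, $z\cdot\nabla w=\kappa w$ in $B_1^+$, and hence everywhere by analyticity. As this holds for every blow-up, $m_u(2r)/m_u(r)\to2^\kappa$. Therefore $\kappa_u(0)=\kappa$.
\end{proof}

\section{Estimate of the mean-flatness}

Consider the quadratic form on $\R^n\times\{0\}$ given by
\[
Q_{x,r}(e):=\frac1{m_u(x,r)^2}\,\min_{c\in\R}\fint_{B_r^+(x)}(r\de_eu-cu)^2,
\]
with eigenvalues $q_1(x,r)\le\dots\le q_n(x,r)$. For $0\le k\le n-1$ and an integer $l\ge5$, let $\cE_{k,l}$ be the set of $x\in\Gamma(u)\cap\cG$ with $|x|\le1-4/l$ such that
\[
0<m_u(x,2r)\le l\,m_u(x,r)\quad\text{and}\quad q_{k+1}(x,r)\ge1/l\qquad\text{for all }r\le1/l.
\]
These quantities are continuous where $m_u>0$, so $\cE_{k,l}$ is a Borel set. The doubling condition shows that it is contained in $\Gf(u)$.

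\begin{lemma}\label{l:cover}
$\cS^k\subset\bigcup_l\cE_{k,l}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:point}(i), it suffices to show that $\liminf_{r\to0}q_{k+1}(x,r)>0$ for $x\in\cS^k$. Otherwise Proposition~\ref{p:point}(iii) yields a blow-up $w$ and a $(k+1)$-dimensional space of vectors $e$ with $\de_ew=c(e)w$. The two sides are homogeneous of different degrees, so both vanish. Thus $\dim S(w)\ge k+1$, a contradiction.
\end{proof}

For a measure $\mu$, the mean-flatness is
\[
\beta_\mu^k(x,r)^2:=\inf_L\ r^{-k-2}\int_{B_r(x)}\dist(y,L)^2\,d\mu(y),
\]
where $L$ ranges over the affine $k$-planes. It is controlled by the following pointwise estimate.

\begin{proposition}\label{p:flat}
For $x\in\cE_{k,l}$ and $r\le1/(2l)$ there is a $k$-plane $L$ through $x$ such that
\[
\dist(y,L)^2\le C(n,l)\,r^2\big(X(x,r)^2+X(y,2r)^2\big)\qquad\text{for all }y\in\cE_{k,l}\cap B_r(x).
\]
\end{proposition}
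\begin{proof}
Write $(y-x)\cdot\nabla u(z)=(z-x)\cdot\nabla u(z)-(z-y)\cdot\nabla u(z)$. Since $B_r(x)\subset B_{2r}(y)\subset B_{4r}(x)$ and $m_u(x,4r)\le l^2m_u(x,r)$, this gives
\[
Q_{x,r}\Big(\frac{y-x}r\Big)\le2X(x,r)^2+Cl^4X(y,2r)^2.
\]
Let $L-x$ be spanned by the first $k$ eigenvectors of $Q_{x,r}$. Then the left side is at least $\dist(y,L)^2/(lr^2)$.
\end{proof}

\section{The structure of the free boundary}

We use two results from geometric measure theory, valid for $1\le k\le n$.
\begin{itemize}
\item (Azzam and Tolsa \cite{AT}; see also \cite{NV}.) Let $\mu$ be the restriction of $\cH^k$ to a Borel set $F$ with $\cH^k(F)<\infty$. If $\int_0^1\beta_\mu^k(x,r)^2\frac{dr}r<\infty$ for $\mu$-a.e. $x$, then $F$ is $k$-rectifiable.
\item (De Lellis and Fleschler \cite{DF}.) A Borel set is $k$-rectifiable if all its closed subsets of finite $\cH^k$ measure are.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:strata}]
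The first assertion is Proposition~\ref{p:point}(iii). By Lemma~\ref{l:cover}, the second follows if each $\cE_{k,l}$ is $k$-rectifiable.

Let $k\ge1$, and let $F\subset\cE_{k,l}$ be closed with $\cH^k(F)<\infty$. The upper density of $F$ is finite almost everywhere. So, by Proposition~\ref{p:point}(ii), $F$ is up to a null set a countable union of Borel sets $F_*$ with the following property: there are $C,\varrho>0$ such that
\[
\cH^k(F\cap B_r(x))\le Cr^k,\qquad\int_0^{2\varrho}X(x,s)^2\frac{ds}s\le1\qquad\text{for }x\in F_*,\ r\le\varrho\le\frac1{2l}.
\]
Let $\mu$ be the restriction of $\cH^k$ to $F_*$. By Proposition~\ref{p:flat} and Fubini's theorem,
\[
\int\!\!\int_0^\varrho\beta_\mu^k(x,r)^2\frac{dr}r\,d\mu(x)\le C\int\!\!\int_0^\varrho\big(X(x,r)^2+X(x,2r)^2\big)\frac{dr}r\,d\mu(x)<\infty.
\]
The two quoted results show that $F_*$, then $F$, and then $\cE_{k,l}$ are $k$-rectifiable.

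Let $k=0$ and $\eps>0$. The set $\cE_{0,l}$ is a countable union of sets on which $X(\cdot,r)\le\eps$ for all $r$ below a fixed threshold. If $\eps=\eps(n,l)$ is small, Proposition~\ref{p:flat} with $r=2|x-y|$ shows that the points of such a set are uniformly separated. So $\cE_{0,l}$ is countable.

Now let $w$ be a blow-up at $x\in\Gf(u)\cap\cG$, and note that $w(0)=0$. If $\dim S(w)=n$, then $w=-cy_{n+1}$, and $c>0$ by the variational inequality. Lemma~\ref{l:contact}, applied to $u_{x,r}/c$, shows that $u$ vanishes near $x$ in $B_1'$. This contradicts $x\in\Gamma(u)$. Hence $\cS^{n-1}=\Gf(u)\cap\cG$.

If $\dim S(w)=n-1$, a linear map preserving the half-space turns $w$ into a Signorini solution $\rho^\kappa g(\theta)$ in a half-plane. Here $g''+\kappa^2g=0$ on $[0,\pi]$. At each endpoint, either $g>0$ and $g'=0$, or $g=0$ and $g<0$ nearby. The possible combinations give $\kappa\in\cK\cup\{0,1\}$. The values $0$ and $1$ correspond to $\dim S(w)=n$, so $\kappa_u(x)\in\cK$.
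\end{proof}

It remains to estimate the complement of $\cG$.

\begin{lemma}\label{l:sob}
Assume (H2) with $2\le p<\infty$. Then $\cH^{n-1}(B_1'\setminus\cG)=0$. Moreover, $\cH^t(B_1'\setminus\cG)=0$ for every $t\ge0$ with $t>n+1-p$.
\end{lemma}
\begin{proof}
Outside an $\cH^t$-null set, $\int_{B_r^+(x)}|\nabla\mA|^p=O(r^t)$ \cite[Theorem 6.9]{Mat}. At such points Poincar\'e's inequality gives $\omega_{\mA}(x,r)^p=O(r^{t+p-n-1})$. This proves the second claim.

Suppose that the first claim fails. Frostman's lemma \cite[Theorem 8.8]{Mat} gives a measure $\mu\ne0$ with compact support in the Borel set $B_1'\setminus\cG$ and with $\mu(B_r(x))\le r^{n-1}$ for all balls. For $f\ge0$, Fubini's theorem gives
\begin{equation}\label{e:frost}
\int\Big(\fint_{B_r(x)}f\Big)d\mu(x)\le Cr^{-2}\int_{\R^{n+1}}f.
\end{equation}
Extend $\mA$ to an element of $H^1(\R^{n+1})$ and take its Littlewood--Paley decomposition $\mA=\sum_{k\ge0}f_k$. The sequence $b_k:=2^k\|f_k\|_{L^2}$ is in $\ell^2$, and $\|\nabla^lf_k\|_{L^2}\le C_l2^{kl}\|f_k\|_{L^2}$. We claim that
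\[
\|\omega_{f_k}(\cdot,2^{-j})\|_{L^2(\mu)}\le C2^{-|j-k|}b_k.
\]
For $k\ge j$, use \eqref{e:frost} with $f=|f_k|^2$ and $r=2^{-j}$. For $k<j$, the Sobolev embedding gives
\[
\omega_{f_k}(x,2^{-j})^2\le C4^{-j}\sup_{B_{2^{-k}}(x)}|\nabla f_k|^2\le C4^{-j}\sum_{l=0}^{n+1}4^{-kl}\fint_{B_{2^{-k}}(x)}|\nabla^{l+1}f_k|^2,
\]
and we use \eqref{e:frost} with $r=2^{-k}$. The triangle inequality and Young's inequality now give $\int\sum_j\omega_{\mA}(x,2^{-j})^2d\mu<\infty$. So $\mu$-a.e. point lies in $\cG$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $p<\infty$. By Theorem~\ref{t:strata},
\[
\Gf(u)\subset\cS^{n-1}\cup(B_1'\setminus\cG),\qquad\Sigma(u)\subset\cS^{n-2}\cup(B_1'\setminus\cG).
\]
All the claims follow from Lemma~\ref{l:sob}. For $p>3$, take $t=n-2$ there.
\end{proof}

\section{Optimality of the exponents}

In each example we first construct a function $u$ and a divergence-free field $V$, and then a matrix with $\mA\nabla u=V$. Suppose that $\nabla u$ and $V$ are continuous on $\overline{B_1^+}$. Integration by parts shows that $u$ is a solution provided
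\begin{equation}\label{e:sig}
u\ge0,\qquad V_{n+1}\le0,\qquad uV_{n+1}=0\qquad\text{on }B_1'.
\end{equation}
The matrix is built from
\[
\mS(R,\xi):=\frac{R\otimes\xi+\xi\otimes R-(R\cdot\xi)\Id}{|\xi|^2},
\]
which is symmetric and satisfies $\mS(R,\xi)\xi=R$. For vector fields $R$ and $\xi\neq0$,
\begin{equation}\label{e:S}
|\mS|\le C\frac{|R|}{|\xi|},\qquad|\nabla\mS|\le C\frac{|\nabla R|}{|\xi|}+C\frac{|R||\nabla\xi|}{|\xi|^2}.
\end{equation}
In this section we work in $\R^3$; for larger $n$ one adds tangential variables on which nothing depends. The parameter $\eps>0$ is small, and constants do not depend on it.

\begin{proof}[Proof of Theorem~\ref{t:sharp}(a)]
Let $a_j:=\eps(j+1)^{-1/2}$ and
\[
g_j(t):=\sum_{k=1}^ja_k2^{-k}\cos(2^kt),\qquad g:=\lim_jg_j,\qquad G:=\{x_2=g(x_1),\ x_3=0\}.
\]
We construct a solution with free boundary $G\cap B_1$.

\emph{Step 1: a regularized signed distance.} Write $f=O_j(\alpha)$ on a set if $|\nabla^lf|\le C_l\alpha2^{jl}$ there for all $l\ge0$. Regarding $g_j$ as a function of $x_1$, put
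\[
\ell_j:=\sqrt{1+(g_j')^2},\qquad\nu_j:=\frac{(-g_j',1,0)}{\ell_j},\qquad d_j:=\frac{x_2-g_j}{\ell_j}.
\]
We have $g_j''=O_j(a_j2^j)$ and $g_j-g_{j-1}=O_j(a_j2^{-j})$. As functions of $g_j'$, both $\log\ell_j$ and $\nu_j$ have bounded derivatives of every positive order. So $(\log\ell_j)'$ and $\nu_j'$ are $O_j(a_j2^j)$, and $\ell_j/\ell_{j-1}=1+O_j(a_j)$. The identities
\[
\nabla d_j=\nu_j-d_j(\log\ell_j)'e_1,\qquad\ell_{j-1}d_{j-1}=\ell_jd_j+g_j-g_{j-1}
\]
then show that, on $U_j:=\{|d_j+ix_3|\le2^{-j}\}$,
\[
d_j=O_j(2^{-j}),\qquad\nabla d_j=\nu_j+O_j(a_j),\qquad d_{j\pm1}-d_j=O_j(a_j2^{-j}).
\]
In particular $2^j|d_j+ix_3|$ is less than $\frac23$ on $U_{j+1}$, and greater than $\frac13$ on $U_j\setminus U_{j+1}$. Thus the sets $U_j$ decrease, starting from $U_0\supset B_1$. Their intersection is $G$, because $|g-g_j|\le a_j2^{-j}$ and $\ell_j\le j+1$.

Let $\chi$ be smooth, equal to $1$ on $[0,\frac23]$ and supported in $[0,1)$. Define
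\[
d:=x_2+\sum_{j\ge1}\chi\big(2^j|d_j+ix_3|\big)(d_j-d_{j-1}).
\]
This function is continuous, smooth off $G$, and zero on $G$. On $U_j\setminus U_{j+1}$ we have $d=d_j+O_j(a_j2^{-j})$. There $|d+ix_3|$ is comparable to $2^{-j}$, and $\xi:=\nabla d$ satisfies $\xi=\nu_j+O_j(a_j)$ and $\nabla\xi=O_j(a_j2^j)$. At the points of this set with $x_3=0$, the functions $d$, $d_j$ and $x_2-g(x_1)$ have the same sign.

\emph{Step 2: the solution.} On $\{x_3\ge0\}$ put
\[
u+i\tilde u:=(d+ix_3)^{3/2},\qquad V:=\curl(\tilde u\,\xi\times e_3),\qquad R:=V-\nabla u.
\]
With $\alpha+i\beta:=\frac32(d+ix_3)^{1/2}$, we have $\nabla u=\alpha\xi-\beta e_3$ and $\nabla\tilde u=\beta\xi+\alpha e_3$. Hence
\[
R=\beta\big(\xi_3\xi+(1-|\xi|^2)e_3\big)-\alpha\xi_3e_3+\tilde u\curl(\xi\times e_3).
\]
On $U_j\setminus U_{j+1}$ this gives $R=O_j(a_j2^{-j/2})$, while $\nabla u=O_j(2^{-j/2})$ and $|\nabla u|\ge c2^{-j/2}$. So $\mA:=\Id+\mS(R,\nabla u)$ equals $\Id+O_j(a_j)$ there. It satisfies (H1) and extends continuously to $G$. Since $|U_j\cap B_1|\le C(j+1)4^{-j}$,
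\[
\int_{B_1^+}|\nabla\mA|^p\le C\sum_j(j+1)2^{j(p-2)}<\infty\qquad\text{for }p<2.
\]

The fields $\nabla u$ and $V$ extend continuously by zero to $G$. Where $x_3=0$ and $d>0$, we have $u>0$ and $\tilde u=0$, hence $V_3=0$. Where $x_3=0$ and $d<0$, we have $u=0$ and $V_3=-\beta+R_3<0$. So \eqref{e:sig} holds and $\Gamma(u)=G\cap B_1$. As $d$ is Lipschitz, $m_u(x,r)\le Cr^{3/2}$ for $x\in\Gamma(u)$. The opposite bound follows from $|\nabla u|\ge cx_3^{1/2}$ and \eqref{e:dg}.

\emph{Step 3: non-rectifiability.} Suppose that $\Gamma(u)$, which is a graph over an open subset of $\R^{n-1}$, is rectifiable. Null sets for $\cH^{n-1}$ project onto null sets of $\R^{n-1}$, and so do the points of a $C^1$ hypersurface with vertical tangent plane. Using also Fubini's theorem, we find that $g$ agrees with a $C^1$ function on a set $E\subset\R$ of positive measure.

Let $t\in E$ be a density point. For large $j$, choose $t_j\in E$ with $2^{-j-1}\le t_j-t\le2^{-j}$. Then
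\[
\Big|\frac{g(t_j)-g(t)}{t_j-t}-g_j'(t)\Big|\le Ca_j\to0.
\]
So $\sum_ka_k\sin(2^kt)$ converges a.e. on $E$. A lacunary series that converges on a set of positive measure has square summable coefficients \cite[Ch.~V, \S6]{Z}. But $\sum_ka_k^2=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
Choose $J\subset\{2,3,\dots\}$ with
\[
\#(J\cap[1,j])=(3-p)j-2\log_2j+O(1).
\]
Let $F$ be the set of points $(\sum_{j\in J}t_j2^{-j},0,0)$ with $t_j\in\{0,1\}$. Then $\dim_{\cH}F=3-p$, and $F$ is covered by $Cj^{-2}2^{(3-p)j}$ balls of radius $2^{-j}$. Hence $\int_{B_1}\dist(x,F)^{-p}dx<\infty$.

Let $\rho$ be a regularized distance to $F$, so that $\rho$ is comparable to $\dist(\cdot,F)$ and $|\nabla^l\rho|\le C_l\rho^{1-l}$ \cite[Ch.~VI, \S2]{St}. Put $\zeta:=x_2+ix_3$, and note that $|\zeta|\le C\rho$. Define
\[
u+i\tilde u:=\rho^\eps\zeta^{3/2},\qquad V:=\curl(\tilde u\,e_1).
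\]
By the Cauchy--Riemann equations, $R:=V-\nabla u=\eps\rho^{-1}(\tilde u\,\nabla\rho\times e_1-u\nabla\rho)$. Thus
\[
|R|+|\zeta||\nabla R|\le C\eps\rho^{\eps-1}|\zeta|^{3/2}.
\]
Also, $|\nabla u|$ is comparable to $\rho^\eps|\zeta|^{1/2}$, and $|\zeta||\nabla^2u|\le C|\nabla u|$. By \eqref{e:S}, $\mA:=\Id+\mS(R,\nabla u)$ satisfies $|\mA-\Id|\le C\eps$ and $|\nabla\mA|\le C/\rho\in L^p$.

Condition \eqref{e:sig} is checked as before, and $\Gamma(u)$ is the $x_1$-axis. On $F$ we have $\kappa_u=\frac32+\eps\notin\cK$. So in dimension $n+1$ the set $\Sigma(u)$ contains $(F\times\R^{n-2})\cap B_1$, which has dimension $n+1-p$. Theorem~\ref{t:main} gives the opposite inequality.
\end{proof}

\section{Points with infinite order of contact}

It suffices to prove Theorem~\ref{t:sharp}(c) for $n=3$. We use the variables $\zeta=x_1+ix_4$ and $y=(y_0,y_1)=(x_2,x_3)$, in this order. For functions of $\zeta$ let $\nabla^\perp g:=(\de_4g,-\de_1g)$, so that $\nabla\re F=\nabla^\perp\im F$ for holomorphic $F$.

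Let $U\subset\C$. A pair $(u,\mA)$, smooth on $U\times\R^2$, is \emph{admissible on $U$} if $\mA$ is symmetric, $\dv(\mA\nabla u)=0$, and
\[
u>0,\qquad\langle\mA\nabla u,e_4\rangle=0\qquad\text{wherever $\zeta$ is real}.
\]
Its \emph{$p$-cost} is $\sup|\mA-\Id|+\|\sup_y|\nabla\mA|\|_{L^p(U)}$.

Fix $p\in[1,\infty)$ and a nonconstant polynomial $P$ with $P\ge0$ on $\R$. Write $\log P=s+i\vartheta$, and assume that $P$ has no critical point in the layer $\cL:=\{|s|\le3\}$. Then $(s,\vartheta)$ are local conformal coordinates on $\cL$, and $(\re P^N,\Id)$ is admissible on $\cL$.

\subsection{Doubling the frequency at a small cost}

\begin{lemma}\label{l:block}
Let $j$ be large and $N=2^j$. There are a number $b\in(0,e^{-N/(j+1)}]$ and an admissible pair on $\cL$, with $p$-cost at most $j^CN^{-1/(4p)}$, such that:
\begin{itemize}
\item $(u,\mA)=(\re P^N,\Id)$ near $\{s\ge\frac1j\}$;
\item $(u,\mA)=(b\re P^{2N},\Id)$ near $\{s\le\frac1{j+1}\}$;
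\item $|u|\le e^{N/j}$ on $\{s\le\frac1j\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Constants depend only on $P$ and $p$, and $X\lesssim Y$ means $X\le j^CY$. Set
\[
h:=\pi2^{-\lfloor j/4\rfloor},\qquad\delta:=h^2,\qquad L:=j^2.
\]
Then $h$ is comparable to $N^{-1/4}$, we have $N^{-1}\le\delta^2$, and $e^{-L}$ decays faster than every power of $N$. Let $t\in(-h,h]$ be the representative of $\vartheta$ modulo $2h$. It is well defined on $\cL$ and vanishes at real points, and $P^N=e^{N(s+it)}$. The set $\{t=h\}$ consists of at most $C/h$ arcs crossing $\cL$.

\emph{Step 1: the planar mode.} Let $J$ be the closed middle third of $[\frac1{j+1},\frac1j]$. Choose a smooth $f$ with $1\le f'\le2$ and with derivatives up to order five $\lesssim1$, such that $f(s)=s$ to the right of $J$ and $f(s)=2s-s_*$ to the left of $J$. Then $s_*\in J$ and $f(s)\le s$. Put $b:=e^{-Ns_*}$ and
\[
\Phi:=f(s)+itf'(s)-\tfrac12t^2f''(s),\qquad F:=e^{N\Phi}.
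\]
The function $F$ equals $P^N$ to the right of $J$ and $bP^{2N}$ to the left of $J$. It is smooth outside the slits $\{s\in J,\ t=h\}$. We have
\[
(\de_s+i\de_t)\Phi=-\tfrac12t^2f''',\qquad|(\de_s-i\de_t)\Phi-2f'|\lesssim h.
\]
So the differential $D\Phi$ with respect to $\zeta$ is bounded and uniformly invertible. The matrix $\sigma_\Phi:=\det(D\Phi)(D\Phi^tD\Phi)^{-1}$ satisfies $\sigma_\Phi\nabla\re F=\nabla^\perp\im F$. It equals $\Id$ for $s\notin J$, and $\sigma_\Phi-\Id$ is $t^2$ times a function whose derivatives up to order two are $\lesssim1$.

Let $\eta(t)$ be a cut-off function with $|\eta^{(l)}|\le C\delta^{-l}$, equal to $1$ for $|t|\le h-\delta$ and to $0$ near $\pm h$. Put
\begin{gather*}
\sigma:=\Id+\eta(t)(\sigma_\Phi-\Id),\\
q(t):=\tfrac12h^2-\tfrac12\eta(t)(h^2-t^2),\qquad\phi:=f(s)-q(t)f''(s).
\end{gather*}
Both $\sigma$ and $\phi$ are smooth on $\cL$. They coincide with $\sigma_\Phi$ and $\re\Phi$ unless $s\in J$ and $|t|>h-\delta$. We have $|q|\le h^2$ and $|q^{(l)}|\le Ch\delta^{1-l}$ for $l=1,2,3$. It follows that
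\begin{equation}\label{e:phi}
\begin{gathered}
|\nabla^l(\sigma-\Id)|\lesssim\delta^{1-l}\quad(l=0,1,2),\qquad|\nabla^l\phi|\lesssim\delta^{1-l}\quad(l=2,3),\\
C^{-1}\le|\nabla\phi|\le C,\qquad\big|\nabla|\nabla\phi|^2\big|\lesssim1.
\end{gathered}
\end{equation}
The last bound is the decisive one. It holds because
\[
|\nabla\phi|^2=|P'/P|^2\big((f'-qf''')^2+(q'f'')^2\big),\qquad|q'q''|\le Ch^2/\delta=C.
\]

\emph{Step 2: transversal modes over the slits.} Let $\cO:=\{\dist(s,J)\le\delta,\ |t|\ge h-2\delta\}$. Let $\zeta_i$ be the points with $t=h$, $s\in\delta\mathbb Z$ and $\dist(s,J)\le2\delta$, and let $\tau(i)\in\{0,1\}$ be the parity of $s(\zeta_i)/\delta$. In the local coordinates at $\zeta_i$, define
\[
\cR_i(\theta):=\{|s-s(\zeta_i)|\le\theta\delta,\ |\vartheta-\vartheta(\zeta_i)|\le5\theta\delta\}.
\]
The sets $\cR_i(0.6)$ cover the $N^{-7}$-neighbourhood of $\cO$. The sets $\cR_i(0.9)$ of equal parity are disjoint.

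Choose $\varphi_i:\cL\to[-1,1]$ with $|\nabla^l\varphi_i|\le C\delta^{-l}$, equal to $1$ on $\cR_i(0.6)$ and to $-1$ outside $\cR_i(0.7)$. For parameters $(\alpha_i,\beta_i)\in[-1,1]\times[-1,1]^2$, to be fixed in Step 4, define on $\cR_i(0.9)$
\begin{gather*}
\psi_i:=N\phi+L\varphi_i+\alpha_i+\beta_i\cdot(\zeta-\zeta_i),\qquad k_i:=N|\nabla\phi(\zeta_i)|,\\
c_i:=k_i^{-2}\big(\langle\sigma\nabla\psi_i,\nabla\psi_i\rangle+\dv(\sigma\nabla\psi_i)\big).
\end{gather*}
Thus $\dv(\sigma\nabla e^{\psi_i})=c_ik_i^2e^{\psi_i}$.

Call a function $g$ \emph{small} if $|g|\lesssim\delta$ and $|\nabla g|\lesssim1$. By \eqref{e:phi} and $N^{-1}\le\delta^2$, the functions
\[
\sigma-\Id,\qquad N^{-1}\nabla\psi_i-\nabla\phi,\qquad|\nabla\phi|^2-|\nabla\phi(\zeta_i)|^2,\qquad N^{-2}\dv(\sigma\nabla\psi_i)
\]
are small on $\cR_i(0.9)$. Smallness is preserved under multiplication by $\nabla\phi$, by a small function, or by a cut-off function at scale $\delta$. So $c_i-1$ is small. Hence there are functions $a_0,a_1$ with $a_{\tau(i)}=c_i$ on $\cR_i(0.8)$, such that $a_0-1$ and $a_1-1$ are small and supported in $\bigcup_i\cR_i(0.9)$.

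Let $\mA_0:=\operatorname{diag}(\sigma,a_0,a_1)$. Then $\mA_0-\Id$ is small. Moreover $|\nabla\mA_0|\lesssim h$ outside the set $\{|t|\ge h-5\delta\}$, whose area is at most $Ch$. So the $p$-cost of $\mA_0$ is $\lesssim h^{1/p}$.

\emph{Step 3: gluing.} Let $\mathcal C:=\de\cO\cup\bigcup_i\de\cR_i(0.8)$, and let $\cN$ be its open $N^{-7}$-neighbourhood. The total length of these curves is at most $C/h$. Let $\chi$ be a cut-off function that vanishes on $\cO$ and equals $1$ at distance at least $N^{-7}/2$ from $\cO$. Let $\chi_i$ be a cut-off function supported in $\cR_i(0.8)$ that equals $1$ there at distance at least $N^{-7}/2$ from the boundary. We may take their derivatives up to order three bounded by $N^C$. With $g_i:=\chi_ie^{\psi_i}$, set
\begin{align*}
u&:=\chi\re F+\sum_ig_i\cos(k_iy_{\tau(i)}),\\
V&:=\nabla^\perp(\chi\im F)+\sum_i\Big(\cos(k_iy_{\tau(i)})\,\sigma\nabla g_i-\frac{\sin(k_iy_{\tau(i)})}{k_i}\dv(\sigma\nabla g_i)\,\nabla y_{\tau(i)}\Big).
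\end{align*}
Then $\dv V=0$. At each point, at most one index of each parity contributes to the sums. By Steps 1 and 2, every term of $R:=V-\mA_0\nabla u$ contains a derivative of $\chi$ or of some $\chi_i$. So $R$ is supported in $\cN\times\R^2$.

The size of the dominant mode is
\[
\fm:=\exp\big(N\phi+L\max\{0,\max_i\varphi_i\}\big),\qquad|\nabla\log\fm|\le CN.
\]
Where $\nabla\chi\ne0$, some $\varphi_i$ equals $1$, so $|F|=e^{-L}\fm$. Where $\nabla\chi_i\ne0$, we have $\varphi_i=-1$, so $e^{\psi_i}\le Ce^{-L}\fm$. Therefore
\begin{equation}\label{e:R}
\begin{gathered}
|R|+|\nabla R|\le N^Ce^{-L}\fm,\qquad|\nabla^2u|\le CN^2\fm,\\
|\nabla g_i|\le CNg_i+N^Ce^{-L}\fm.
\end{gathered}
\end{equation}

\emph{Step 4: avoiding critical points.} We claim that the parameters can be chosen so that
\begin{equation}\label{e:trans}
|\nabla u|\ge cN^{-4}\fm\qquad\text{on }\cN\times\R^2.
\end{equation}
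Choose them independently and uniformly at random. For $\varsigma\in\{\pm1\}^2$ put $U_\varsigma:=\chi\re F+\sum_i\varsigma_{\tau(i)}g_i$. We first show that, for fixed $\zeta\in\mathcal C$ and $\varsigma$,
\begin{equation}\label{e:prob}
\operatorname{Prob}\big(|\nabla U_\varsigma(\zeta)|\le N^{-4}\fm(\zeta)\big)\le CN^{-8}.
\end{equation}
Let $c_*>0$ be a small constant. Suppose that $e^{L\varphi_i(\zeta)}\le c_*$ for all $i$. Then $\chi=1$ near $\zeta$, and $|\nabla\re F|\ge cN\fm$ at $\zeta$. By \eqref{e:R} this term dominates the others, so the event is empty.

Otherwise, let $i$ maximize $\varphi_i(\zeta)$. Then $\chi_i=1$ near $\zeta$, and $e^{\psi_i(\zeta)}\ge c\,\fm(\zeta)$. The variable $\alpha':=\alpha_i+\beta_i\cdot(\zeta-\zeta_i)$ lies in $[-2,2]$, and $(\alpha',\beta_i)$ has bounded density. Fix $\alpha'$ and the parameters with other indices. Then $e^{\psi_i(\zeta)}$ is fixed, and $\nabla U_\varsigma(\zeta)$ is a fixed vector plus $\varsigma_{\tau(i)}e^{\psi_i(\zeta)}\beta_i$. So the event confines $\beta_i$ to a disc of radius $CN^{-4}$. This proves \eqref{e:prob}.

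Take an $N^{-7}$-net of $\mathcal C$ with at most $CN^7/h\le CN^{29/4}$ points. By \eqref{e:prob}, some choice of the parameters avoids all the corresponding events. Since $|\nabla^2U_\varsigma|\le CN^2\fm$, this choice gives $|\nabla U_\varsigma|\ge\frac12N^{-4}\fm$ on $\cN$ for every $\varsigma$.

Given $(\zeta,y)$, let $\varsigma_{\tau(i)}$ be the sign of $\cos(k_iy_{\tau(i)})$ for the contributing indices. Since $1-|\cos|\le|\sin|$, \eqref{e:R} gives
\[
|\nabla U_\varsigma-\nabla_\zeta u|\le\sum_i|\sin(k_iy_{\tau(i)})|\,|\nabla g_i|\le C|\nabla_yu|+N^Ce^{-L}\fm.
\]
This implies \eqref{e:trans}.

\emph{Step 5: conclusion.} Put $\mA:=\mA_0+\mS(R,\nabla u)$ on $\cN\times\R^2$, and $\mA:=\mA_0$ elsewhere. Then $\mA\nabla u=V$. By \eqref{e:S}, \eqref{e:R} and \eqref{e:trans}, the correction has $C^1$ norm at most $N^Ce^{-L}$. So the cost is as stated.

Near the real points of $\cL$ we have $\chi=1$ and $g_i=0$, and at these points $F=e^{Nf(s)}>0$. So $u>0$ and $V_4=-\de_1\im F=0$ there. If $\dist(s,J)>3\delta$, then $(u,\mA)=(\re F,\Id)$ and $|u|\le e^{Ns}$. Otherwise $\phi\le\frac1j-\frac1{4j^2}$, and $|u|\le Ce^{N\phi+L}\le e^{N/j}$.
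\end{proof}

\subsection{Prescribing the contact set}

\begin{proposition}\label{p:layer}
For every $\eps>0$ there is $N=N(P,p,\eps)$ with the following property. Let $Q$ be a nonconstant polynomial with $Q\ge0$ on $\R$ and no zeros in $\cL$. Then there are arbitrarily small $b>0$ for which some admissible pair on $\cL$ has $p$-cost at most $\eps$, satisfies $|u|\le e^{3N}$, and equals $(\re P^N,\Id)$ near $\{s=3\}$ and $(b\re Q,\Id)$ near $\{s=-3\}$.
\end{proposition}
\begin{proof}
Let $N=2^{j_0}$, where $j_0$ is so large that the costs in Lemma~\ref{l:block} for $j\ge j_0$ sum to at most $\eps/2$. Let $M=2^{j_1}>N$. Concatenate the pairs of that lemma for $j_0\le j<j_1$, multiplying the $j$-th function by the product $b_j'$ of the preceding constants $b$. The numbers $b_j'e^{2^j/j}$ decrease, so $|u|\le e^{3N}$. Near $\{s\le0\}$ the pair is $(b'\re P^M,\Id)$ with $0<b'\le1$.

Let $\chi$ increase from $0$ to $1$ in a compact interval $J_1\subset(-3,-2)$, chosen so that $Q$ has no critical point in $\{s\in J_1\}$. Let $\tilde\chi$ decrease from $1$ to $0$ in $J_2:=[-\frac12,-\frac14]$. On $\{s\le0\}$ redefine the pair by
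\begin{gather*}
F:=\chi(s)P^M+\tilde\chi(s)e^{-M}Q,\qquad u:=b'\re F,\\
R:=b'\nabla^\perp\im F-\nabla u,\qquad\mA:=\Id+\mS(R,\nabla u),
\end{gather*}
with $\mA=\Id$ where $R=0$. The field $R$ is supported in $\{s\in J_1\cup J_2\}$. The term $e^{-M}Q$ dominates over $J_1$, and $P^M$ dominates over $J_2$. In both regions, for large $M$,
\[
\nabla u\ne0,\qquad|R|+|\nabla R|\le Ce^{-M/2}|\nabla u|,\qquad|\nabla^2u|\le CM|\nabla u|,
\]
with $C$ independent of $M$. So the additional cost tends to $0$ as $M\to\infty$. Moreover $F>0$ at real points, so the pair is admissible, and $|F|\le2$ for large $M$. Finally $b=b'e^{-M}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(c)]
Let $U\subset\C$ be a bounded open neighbourhood of $K$ that is symmetric under conjugation. Since $\C\setminus K$ is connected, Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{R} gives a polynomial $q$ with $\max_K|q|<\min_{\C\setminus U}|q|$. The polynomial $q(\zeta)\overline{q(\bar\zeta)}$ has the same property, is nonnegative on $\R$, and has finitely many critical values. So a suitable positive multiple $P$ of one of its powers satisfies $K\subset\{s<-3\}$ and $\{s\le3\}\subset U$, and has no critical point in $\{|s|\le3\}$.

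By induction we obtain such polynomials $P_m$, with $s_m:=\log|P_m|$ and layers $\cL_m$, for which
\[
K\subset\{s_m<-3\},\qquad\{s_{m+1}\le3\}\subset\{s_m<-3\}\cap\{\dist(\cdot,K)<1/m\}.
\]
Let $N_m:=N(P_m,m,4^{-m})$ be given by Proposition~\ref{p:layer}. We define an admissible pair on $\C\setminus K$ from the outside in.
\begin{itemize}
\item On $\{s_1\ge3\}$ it is $(b_1\re P_1^{N_1},\Id)$, with $b_1=1$.
\item On $\cL_m$ it is the pair of Proposition~\ref{p:layer} for $Q=P_{m+1}^{N_{m+1}}$, with the function multiplied by $b_m$.
\item Between $\cL_m$ and $\cL_{m+1}$ it is $(b_{m+1}\re P_{m+1}^{N_{m+1}},\Id)$, with $b_{m+1}:=b\,b_m$.
\end{itemize}
For $m\ge2$, the compact set $D_m:=\{s_{m-1}\le-3\le s_m\}$ is disjoint from $K$, and $|u|\le b_m\max_{D_m}|P_m|^{N_m}$ on it. This maximum is known before the construction starts, and $b_m$ can be taken arbitrarily small. So we can arrange that $|u|\le\dist(\zeta,K)^m$ on $D_m$. Extending $u$ by zero, we get $|u|\le C_k\dist(\zeta,K)^k$ on $B_2$ for every $k$.

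The field $\mA-\Id$ is a sum of smooth fields supported over the disjoint layers $\cL_m$, and the $m$-th has $m$-cost at most $4^{-m}$. So (H1) holds, and by H\"older's inequality the sum converges in $W^{1,p}(B_2)$ for all $p<\infty$. In particular $\mA$ is H\"older continuous. Interior Schauder estimates, on balls of radius comparable to $\dist(\zeta,K)$, give $|\nabla u|\le C_k\dist(\zeta,K)^{k-1}$ in $B_1$. Thus $\nabla u$ and $V=\mA\nabla u$ are continuous and satisfy \eqref{e:sig}.

Hence $u$ is a solution. It vanishes on $B_1'$ exactly where $x_1\in K$, and it does so to infinite order.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFS} G.~Andreucci, M.~Focardi, E.~Spadaro, \emph{On the free boundary for thin obstacle problems with Sobolev variable coefficients}, arXiv:2407.16211.
\bibitem{AC} I.~Athanasopoulos, L.~Caffarelli, \emph{Optimal regularity of lower dimensional obstacle problems}, Zap. Nauchn. Sem. POMI 310 (2004).
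\bibitem{ACS} I.~Athanasopoulos, L.~Caffarelli, S.~Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008).
\bibitem{AT} J.~Azzam, X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015).
\bibitem{CSV} M.~Colombo, L.~Spolaor, B.~Velichkov, \emph{Direct epiperimetric inequalities for the thin obstacle problem and applications}, Comm. Pure Appl. Math. 73 (2020); arXiv:1709.03120.
\bibitem{DF} C.~De Lellis, I.~Fleschler, \emph{An elementary rectifiability lemma and some applications}, arXiv:2307.02866.
\bibitem{DS} D.~De Silva, O.~Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020).
\bibitem{EG} L.~C.~Evans, R.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FS} M.~Focardi, E.~Spadaro, \emph{On the measure and the structure of the free boundary of the lower dimensional obstacle problem}, Arch. Ration. Mech. Anal. 230 (2018), with a correction in the same volume.
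\bibitem{FrS} F.~Franceschini, O.~Savin, \emph{Solutions to the thin obstacle problem with non-2D frequency}, arXiv:2504.16486.
\bibitem{GPS} N.~Garofalo, A.~Petrosyan, M.~Smit Vega Garcia, \emph{An epiperimetric inequality approach to the regularity of the free boundary in the Signorini problem with variable coefficients}, J. Math. Pures Appl. 105 (2016).
\bibitem{JP} S.~Jeon, A.~Petrosyan, \emph{Almost minimizers for the thin obstacle problem}, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{JPS} S.~Jeon, A.~Petrosyan, M.~Smit Vega Garcia, \emph{Almost minimizers for the thin obstacle problem with variable coefficients}, Interfaces Free Bound. 26 (2024).
\bibitem{JW} W.~Jiang, J.~Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224.
\bibitem{KRS1} H.~Koch, A.~R\"uland, W.~Shi, \emph{The variable coefficient thin obstacle problem: Carleman inequalities}, Adv. Math. 301 (2016).
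\bibitem{KRS2} H.~Koch, A.~R\"uland, W.~Shi, \emph{The variable coefficient thin obstacle problem: optimal regularity and regularity of the regular free boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\bibitem{Ma} N.~Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form}, Math. Phys. Anal. Geom. 1 (1998).
\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.
\bibitem{Mi} K.~Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).
\bibitem{NV} A.~Naber, D.~Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. 185 (2017).
\bibitem{P} A.~Pli\v s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).
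\bibitem{R} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.
\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.
\bibitem{W} G.~S.~Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999).
\bibitem{Z} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, Cambridge Univ. Press, 1959.
\end{thebibliography}
\end{document}
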